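\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\bG}{\mathbf G}
\newcommand{\bP}{\mathbf P}
\newcommand{\bU}{\mathbf U}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\C}{\mathbb C}
\renewcommand{\P}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Aut}{\mathbf{Aut}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{fact}[proposition]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}
\newtheorem{question}{Question}

\begin{document}

\title[Exotic principal bundles over $\A^1$]{Normal forms of matrices and exotic principal bundles over $\A^1$}
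\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fedorov found criteria for a principal bundle over the affine line over a local scheme to be trivial, given that it is trivial off a finite subscheme. He used them to construct bundles that do not come from the base. We give a short proof of these theorems. It rests on one elementary lemma about polynomial maps to $GL(n)/G$, which transfers the Smith normal form and the splitting of vector bundles over $\P^1$ from $GL(n)$ to $G$. Affine Grassmannians, stacks, and Bruhat--Tits theory are not needed.
\end{abstract}

\maketitle

\section{Introduction}
Raghunathan and Ramanathan proved in 1984 that a principal bundle under a reductive group over the affine line over a perfect field comes from that field (see~\cite{RR}). For vector bundles, Lindel~\cite{Lin} had shown that the field may be replaced by any regular algebra essentially of finite type over a field. For a simple simply-connected group scheme $\bG$ over a regular local scheme $U$, these results suggest two questions.

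\begin{question}\label{q1}
Does every $\bG$-bundle over $\A^1_U$ come from $U$?
\end{question}

\begin{question}\label{q2}
Must a $\bG$-bundle over $\A^1_U$ be trivial if it becomes trivial once a subscheme finite over $U$ is removed?
\end{question}

Panin, Stavrova, and Vavilov~\cite{PSV} answered Question~\ref{q2} affirmatively for isotropic $\bG$. Fedorov~\cite{Fed} then gave criteria of triviality that also cover generically anisotropic group schemes, and showed that both answers are negative in general. His main tool was a Bruhat decomposition of the affine Grassmannian of a non-split group scheme. We reprove the five theorems of~\cite{Fed} without this tool.

\subsection{Homogeneous maps}
Let $G\subset GL(n)$ be a semi-simple group over a field. A $G$-bundle is a vector bundle together with a twisted map to the affine variety $X=GL(n)/G$. Both a trivialization with a pole and a vector bundle over $\P^1$ can be diagonalized, and in each case we get a co-character of $GL(n)$. The point is to move this co-character into $G$ without extending the field.

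In both cases the data give a $\Gm$-equivariant polynomial map $\A^r\to X$, with $r=1$ or $r=2$. We cancel its non-constant terms one degree at a time by unipotent matrices (Lemma~\ref{lm:main}). The constant term is a rational point of $X$ fixed by the co-character, and this provides the required conjugation.

\section{Main results}
\subsection{Conventions}
A \emph{$\bG$-bundle} is a right principal $\bG$-bundle; we identify trivializations with sections. A semi-simple group scheme is \emph{simple} if its geometric fibers have connected Dynkin diagrams. It is \emph{isotropic} if it contains a copy of $\Gm$, and \emph{anisotropic} otherwise. Subscripts denote base change.

Unless we say otherwise, $U=\spec R$, where $R$ is a Noetherian local domain with infinite residue field, $u$ is the closed point of $U$, and $\bG$ is a simple simply-connected $U$-group scheme. This includes the setting of~\cite{Fed}, where $R$ is a regular local algebra over an infinite field. The theorems are numbered as in~\cite{Fed}.

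Two closed subschemes of $\P^1_U$ are disjoint as soon as their fibers over $u$ are. In particular, a subscheme finite over $U$ misses the section $t=a$ for some $a\in R$, where $t$ is the coordinate on $\A^1$.

\subsection{Principal bundles over affine lines}
Suppose that a $\bG$-bundle $\cE$ over $\A^1_U$ is trivialized off a subscheme finite over $U$. The trivialization determines an extension $\hat\cE$ of $\cE$ to $\P^1_U$.

\begin{theorem}\label{th:line}
In this situation the following hold.

{\rm(i)} If $\hat\cE_u$ is trivial, then so are $\hat\cE$ and $\cE$.

{\rm(ii)} For isotropic $\bG$, the bundle $\cE$ is always trivial.

{\rm(iii)} For $\bG$ with anisotropic generic fiber, $\cE$ can be trivial only if $\hat\cE_u$ is trivial.
\end{theorem}
\begin{proof}
This is the case $Y=\infty\times U$ of Theorem~\ref{th:general}.
\end{proof}

The next theorem says that the closed fiber can be prescribed.

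\begin{theorem}\label{th:extend}
Let $\bG$ be a simple simply-connected group scheme over an arbitrary affine scheme $U$, and let $u$ be a closed point of $U$. Let $Z\subset\A^1_U$ be a subscheme, finite and \'etale over $U$, with a $k(u)$-rational point in $Z_u$. Suppose that $\bG$ acquires a proper parabolic subgroup scheme over every connected component of $Z$. Then every generically trivial $\bG_u$-bundle over $\P^1_u$ extends to a $\bG$-bundle over $\P^1_U$ that is trivial on $\P^1_U-Z$.
\end{theorem}

\begin{corollary}\label{cor:exotic}
Let $U$ be local, as in the conventions. Suppose that the closed fiber of $\bG$ is isotropic and the generic fiber is not. Then some $\bG$-bundle over $\A^1_U$ is trivial off a subscheme finite and \'etale over $U$, but is not a pullback from $U$. In particular, this bundle is not trivial.
\end{corollary}

\subsection{Counterexamples}
Twisting gives examples for split groups.

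\begin{theorem}\label{th:exotic}
Let $k$ be an algebraically closed field, $G$ a simple simply-connected $k$-group, and $U$ a regular local $k$-scheme. Let $\cF$ be a $G$-bundle over $U$ with no reduction to a proper parabolic subgroup at the generic point. Suppose that $\cF$ has such a reduction at $u$ {\rm(}this is automatic if $k(u)=k${\rm)}. Then

{\rm(i)} some $G$-bundle over $\A^1_U$ is not a pullback from $U$;

{\rm(ii)} for the strongly inner form $\bG=\Aut(\cF)$, some non-trivial $\bG$-bundle over $\A^1_U$ is trivial off a subscheme finite and \'etale over $U$.
\end{theorem}

\begin{example}\label{ex}
Let $R$ be the local ring of $\C[a,b,c]$ at $(1,1,1)$. The octonion $R$-algebra with parameters $a,b,c$ becomes a division algebra over $\C(a,b,c)$. Thus the theorem applies to the corresponding $G_2$-bundle. See~\cite[Sect.~2.3]{Fed} for an example with $Spin(7)$; the case of $G_2$ is also mentioned there.
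\end{example}

\begin{remark}
The condition at $u$ is not listed in~\cite[Thm.~3]{Fed}, but it is used in the proof. It cannot be omitted: if we replace $U$ by its generic point in Example~\ref{ex}, then (i) fails by~\cite{RR}.
\end{remark}

\subsection{A generalization}
The divisor at infinity can be replaced by other divisors. Let $Y,Z\subset\P^1_U$ be subschemes finite over $U$. Suppose that $Y$ is \'etale over $U$ and that $Y_u$ contains a $k(u)$-rational point.

\begin{theorem}\label{th:general}
For a $\bG$-bundle $\cE$ over $\P^1_U$ that is trivial off $Z$, the following hold.

{\rm(i)} If $\cE_u$ is trivial, then so is $\cE$.

{\rm(ii)} For isotropic $\bG_Y$, the bundle $\cE$ is trivial off $Y$.

{\rm(iii)} If all generic fibers of $\bG_Y\to Y$ are anisotropic, then $\cE$ can be trivial off $Y$ only if $\cE_u$ is trivial.
\end{theorem}

Part (iii) is an immediate consequence of the following statement.

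\begin{theorem}\label{th:rigid}
Let $\bG$ be a semi-simple group scheme over an arbitrary integral scheme $U$. Let $Y\subset\P^1_U$ be a subscheme, finite and \'etale over $U$, such that all generic fibers of $\bG_Y\to Y$ are anisotropic. If $\cE$ is a $\bG$-bundle over $\P^1_U$, then every trivialization of $\cE$ on $\P^1_U-Y$ extends to $\P^1_U$.
\end{theorem}

\subsection{Relation to earlier proofs}
The two consequences of Lemma~\ref{lm:main} that we use are known; the simplification lies in their proofs.

The first one, Proposition~\ref{pr:dvr}, replaces the Bruhat decomposition of~\cite{Fed}. It combines a form of the Bruhat--Tits--Rousseau theorem (see Prasad~\cite{Pra} for an elementary proof) with the triviality of generically trivial bundles over a disc, due to Bruhat--Tits and Nisnevich (see also Florence and Gille~\cite{FG}). The second one, Proposition~\ref{pr:line}, is the existence part of the classification of bundles over $\P^1$ by Grothendieck, Harder, and Gille~\cite{Gil1}.

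The closest earlier arguments are the proof of the Cartan decomposition by Alper, Halpern-Leistner, and Heinloth~\cite{AHH} and the proof of the classification by Wedhorn~\cite{Wed}. From them we take the idea of combining the affineness of $GL(n)/G$ with $\Gm$-equivariance, including the passage from $\P^1$ to $\A^2$. These authors extend an equivariant bundle across a point of a surface. They then recover it from its fiber by formal deformation and algebraization, or by a lifting theorem for henselian pairs of stacks. Here that step is replaced by the finite elimination of Lemma~\ref{lm:main}. Proposition~\ref{pr:dvr} needs no surface and no completion, and it yields the triviality of the bundle and the absence of poles at once. For $r=1$ the lemma is essentially a case of a rationality theorem of Bate, Herpel, Martin, and R\"ohrle~\cite{BHMR}, proved by a different method.

For Theorems~\ref{th:extend} and~\ref{th:general}(ii) we keep the strategy of Fedorov and Panin~\cite{FP}, which is to lift a modification written as a product of unipotent loops. The proof in~\cite{Fed} and later ones, such as~\cite{PS}, invoke the classification over $\P^1$ and a theorem on Whitehead groups: every loop is such a product up to a regular loop (see~\cite[Lemme~4.5]{Gil2}). We prove the former and avoid the latter, since the only loops we meet lie in split tori. The proof of Theorem~\ref{th:general}(i) is the usual one (see~\cite{PSV} and~\cite[Sect.~2]{PS}). The Bertini argument and the device of moving $Y$ in Section~\ref{sect:extending} follow~\cite{FP}.

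\subsection{Organization of the paper}
Sections~\ref{sect:generalities} and~\ref{sect:gluing} state the general facts that we quote; Theorem~\ref{th:general}(i) is proved along the way. Section~\ref{sect:homogeneous} contains the main lemma and its two consequences. Theorem~\ref{th:rigid} is proved in Section~\ref{sect:rigid}, and the remaining statements in Section~\ref{sect:extending}.

\section{Generalities on principal bundles}\label{sect:generalities}
\subsection{Bundles as maps to an affine scheme}

\begin{fact}[{\cite[Cor.~3.2]{Tho}, \cite[Thms.~9.4.1 and~9.7.5]{Alp}}]\label{f:affine}
A semi-simple group scheme $\bG$ over a Noetherian local ring, for example over a field, has a closed embedding into some $GL(n)$. The quotient $X=GL(n)/\bG$ is an affine scheme of finite type over this ring.
\end{fact}

Write $o$ for the base point of $X$. A morphism $x:T\to X$ over the base ring gives the $\bG$-bundle
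\[
E_x=\{g\in GL(n)_T: g\cdot o=x\}
\]
over $T$. Conversely, a trivialization of the vector bundle associated to a $\bG$-bundle identifies this $\bG$-bundle with $E_x$ for a unique $x$.

\begin{proof}[Proof of Theorem~\ref{th:general}{\rm(i)}]
The vector bundle associated to $\cE$ is trivial on $\P^1_u$. Since $H^1(\P^1_u,\cO)=0$, a basis of its sections lifts to $\P^1_U$. The lifts form a basis along the closed fiber, hence everywhere. Thus $\cE\approx E_x$ for some $x:\P^1_U\to X$. As $X$ is affine, $x$ factors through $U$, so $\cE$ is a pullback from $U$. Restricting to a section disjoint from $Z$, we see that it is trivial.
\end{proof}

\subsection{Parabolic subgroups}
We use the following properties of semi-simple group schemes from~\cite[Exp.~XXVI]{SGA3}. The scheme of parabolic subgroups is smooth and projective over the base (Cor.~3.5). Over an affine base, a parabolic subgroup scheme has an opposite (Cor.~2.3 and Thm.~4.3.2), and its unipotent radical is isomorphic as a scheme to a vector bundle (Cor.~2.5). A subgroup $\Gm$ determines a parabolic subgroup scheme that is a proper subgroup in every fiber; over a field, a group with a proper parabolic subgroup is isotropic (Sect.~6).

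\begin{fact}[Borel--Tits]\label{f:BT}
Let $G$ be a simple simply-connected group over a field $K$, and let $U^\pm$ be the unipotent radicals of two opposite proper parabolic subgroups. The subgroup of $G(K)$ generated by $U^+(K)$ and $U^-(K)$ contains $S(K)$ for every split torus $S\subset G$.
\end{fact}

Indeed, this subgroup contains the $K$-points of the unipotent radical of every parabolic subgroup~\cite[Prop.~6.2]{BT3}. A maximal split torus is a maximal torus of a split simply-connected subgroup (\cite[Thm.~7.2]{BT1}, \cite[Cor.~4.6]{BT2}). Hence its $K$-points are products of values of coroots, and a diagonal matrix in $SL(2,K)$ is a product of elementary matrices.

\section{Gluing principal bundles}\label{sect:gluing}
Here $U=\spec R$ is any affine scheme, and $Y\subset\A^1_U$ is finite and \'etale over $U$. Then $Y$ is cut out by a non-zero-divisor $f\in R[t]$, namely the characteristic polynomial of $t$ acting on $\cO(Y)$. Let $A$ be the $f$-adic completion of $R[t]$, and put $D_Y=\spec A$, $\dot D_Y=\spec A[f^{-1}]$. Every open neighborhood of $Y$ in $\P^1_U$ contains the image of $D_Y$.

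\begin{fact}[Beauville--Laszlo; see {\cite{BL}, \cite[Lemma~2.2.11(b)]{BC}}]\label{f:BL}
The category of $\bG$-bundles over $\P^1_U$ is equivalent, by restriction, to the category of triples consisting of a bundle over $\P^1_U-Y$, a bundle over $D_Y$, and an isomorphism between them over $\dot D_Y$.
\end{fact}

Let $\cE$ be a bundle over $\P^1_U$ with a section $e$ over $D_Y$, and let $\Gamma\in\bG(\dot D_Y)$. By Fact~\ref{f:BL}, there is a unique extension of $\cE|_{\P^1_U-Y}$ to $\P^1_U$ in which $e\Gamma$ extends to a section over $D_Y$. We call it the \emph{modification} $\cE^\Gamma$. By uniqueness, its formation commutes with base change in $U$.

If $u\in U$ is a closed point, then
\[
D_{Y_u}=\coprod_{w\in Y_u}\spec\hat\cO_w,\qquad
\dot D_{Y_u}=\coprod_{w\in Y_u}\spec K_w,
\]
where $\hat\cO_w$ is the completed local ring of $\P^1_u$ at $w$ and $K_w$ is its fraction field. These are closed subschemes of $D_Y$ and $\dot D_Y$, because a series $\sum a_if^i$ with $a_i\in k(u)[t]$ can be lifted to $A$ term by term.

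\section{Homogeneous maps to $GL(n)/G$}\label{sect:homogeneous}
In this section $G\subset GL(n)$ is a semi-simple group over an arbitrary field $k$. Since $X=GL(n)/G$ is affine, we can embed it equivariantly as a closed subvariety of a representation $W$ of $GL(n)$. (Take the dual of a finite-dimensional invariant subspace generating the algebra $k[X]$.)

\subsection{The main lemma}
Fix a co-character $\mu:\Gm\to GL(n)$, and let $W=\bigoplus W_i$ be its weight decomposition. We call morphisms $x:\A^r\to X$ and $h:\A^r\to GL(n)$ \emph{homogeneous} if, identically in $c\in\Gm$ and $y\in\A^r$,
\[
x(cy)=\mu(c)\cdot x(y),\qquad h(cy)=\mu(c)h(y)\mu(c)^{-1}.
\]
The homogeneous maps $h$ form a group, which acts on the set of homogeneous maps $x$. Note that the point $x(0)$ is fixed by $\mu$.

\begin{lemma}\label{lm:main}
Every homogeneous map $x:\A^r\to X$ has the form $x(y)=h(y)\cdot x(0)$ for a homogeneous $h:\A^r\to GL(n)$.
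\end{lemma}
\begin{proof}
Put $z=x(0)$ and view $x$ as a polynomial with coefficients in $W$. Its component $x_i$ of degree $i$ has coefficients in $W_i$. Thus the degrees of all homogeneous maps to $X$ are bounded by the largest weight of $W$.

Suppose that $x=z+x_i+\cdots$, where $i>0$ and the dots stand for terms of degree greater than $i$. If a polynomial $F$ on $W$ vanishes on $X$, then the degree $i$ part of the identity $F(x)=0$ reads $dF_z(x_i)=0$. Hence the coefficients of $x_i$ lie in $T_zX$.

The differential $\delta:\mathfrak{gl}(n)\to T_zX$ of the map $g\mapsto g\cdot z$ is surjective, because $GL(n)\to X$ is smooth. It preserves weights, because $\mu$ fixes $z$. Therefore $x_i=\delta(\xi)$ for a form $\xi$ of degree $i$ whose coefficients are matrices of weight $i$. Such a matrix $\xi$ raises the weights of $k^n$, so it is nilpotent, and $1-\xi$ is a homogeneous map to $GL(n)$. We have
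\[
(1-\xi)\cdot x=z+x_i-\delta(\xi)+\cdots=z+\cdots.
\]
After finitely many such steps we arrive at the constant map $z$.
\end{proof}

\subsection{Sections of anisotropic bundles have no poles}

\begin{proposition}\label{pr:dvr}
Let $\cO\supset k$ be a discrete valuation ring with fraction field $K$ and residue field $\kappa$. If $G_\kappa$ is anisotropic, then $E(K)=E(\cO)$ for every $G$-bundle $E$ over $\spec\cO$.
\end{proposition}
\begin{proof}
Vector bundles over $\cO$ are trivial, so we may assume that $E=E_p\subset GL(n)_\cO$ with $p\in X(\cO)$. Let $\tau\in E(K)$, and write this matrix in Smith normal form:
\[
\tau=a\,\mu(\pi)\,b,\qquad a,b\in GL(n,\cO).
\]
Here $\pi$ is a uniformizer and $\mu$ is a diagonal co-character. It is enough to show that $\mu$ is trivial.

Write $b\cdot o=\sum w_i$ with $w_i\in W_i\otimes_k\cO$. Since $\tau\cdot o=p$, the vector $\sum\pi^iw_i=a^{-1}\cdot p$ also lies in $W\otimes_k\cO$. Denoting reduction modulo $\pi$ by a bar, we get $\bar w_i=0$ for $i<0$. Hence
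\[
x(y)=\mu(y)\bar b\cdot o=\sum_{i\ge0}y^i\bar w_i
\]
is defined at $y=0$. As $X$ is closed in $W$, this is a homogeneous map $\A^1_\kappa\to X_\kappa$. Lemma~\ref{lm:main}, applied over $\kappa$, gives $\bar b\cdot o=x(1)=h(1)\cdot x(0)$. Thus $x(0)=g\cdot o$ with $g\in GL(n,\kappa)$. Since $\mu$ fixes $x(0)$, the co-character $g^{-1}\mu g$ takes values in the anisotropic group $G_\kappa$, and so it is trivial.
\end{proof}

\subsection{Bundles over the projective line}
Let $s$ be a coordinate on $\P^1_k$. For a co-character $\lambda:\Gm\to G$, let $E(\lambda)$ be the $G$-bundle with a section $\sigma$ over $\{s\ne\infty\}$ and a section $\tau$ over $\{s\ne0\}$ related by
\begin{equation}\label{eq:transition}
\tau=\sigma\lambda(s).
\end{equation}
The associated vector bundle is $\bigoplus\cO(n_j)$, where the $n_j$ are the weights of $\lambda$ on $k^n$. Hence $E(\lambda)$ is non-trivial whenever $\lambda$ is non-trivial.

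\begin{proposition}\label{pr:line}
Every generically trivial $G$-bundle $E$ over $\P^1_k$ is isomorphic to some $E(\lambda)$.
\end{proposition}
\begin{proof}
Write $\P^1=(\A^2-0)/\Gm$ with $s=y_1/y_0$. The vector bundle associated to $E$ is a sum of line bundles. Thus its frame bundle is
\[
\bigl((\A^2-0)\times GL(n)\bigr)/\Gm,\qquad c\cdot(y,g)=(cy,\mu(c)g),
\]
for a co-character $\mu$. The subbundle $E$ is given by the condition $g\cdot o=x(y)$ for a morphism $x:\A^2-0\to X$ with $x(cy)=\mu(c)\cdot x(y)$. Since $X$ is affine, $x$ extends to a homogeneous map on $\A^2$. Put $z=x(0)$ and take $h$ as in Lemma~\ref{lm:main}. The automorphism $(y,g)\mapsto(y,h(y)^{-1}g)$ of the frame bundle identifies $E$ with $\bigl((\A^2-0)\times E_z\bigr)/\Gm$.

In particular, $E$ restricts to $\A^1\times E_z$ over $\{s\ne\infty\}$, so $E_z$ has a $k(s)$-point. Then it has a $k$-point $g$: specialize if $k$ is infinite, and use Lang's theorem if $k$ is finite. Since $\mu$ fixes $z=g\cdot o$, the co-character $\lambda=g^{-1}\mu g$ takes values in $G$. The sections $\sigma=[(1,s),g]$ and $\tau=[(s^{-1},1),g]$ satisfy~\eqref{eq:transition}.
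\end{proof}

\section{A proof of Theorem~\ref{th:rigid}}\label{sect:rigid}
Let $k$ be the function field of $U$, and let $\tau$ be a section of $\cE$ over $\P^1_U-Y$. Being finite and \'etale over $U$, the subscheme $Y$ is a reduced Cartier divisor, and its generic points are closed points of $\P^1_k$. By Proposition~\ref{pr:dvr}, applied to $\bG_k$ and the local rings of these points, $\tau$ is regular at each of them.

Since $\cE$ is affine over $\P^1_U$, it remains to check the following. If $Y$ is given by $f=0$ in an affine open subset $\spec B$, then a function $b/f^m$ with $b\in B$ that is regular at the generic points of $Y\cap\spec B$ belongs to $B$. But if $m>0$, then $b$ vanishes at these points. As $Y$ is reduced, $f$ divides $b$, and we can decrease $m$. This proves Theorem~\ref{th:rigid}, and with it part (iii) of Theorems~\ref{th:line} and~\ref{th:general}.\qed

\section{Extending modifications}\label{sect:extending}
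\subsection{Proof of Theorem~\ref{th:extend}}
We use the notation of Section~\ref{sect:gluing}, so $U$ is any affine scheme and $u$ is a closed point. The group scheme $\bG$ is simple and simply-connected.

\begin{lemma}\label{lm:lift}
Let $v\in Y_u$, and suppose that $\bG_Y$ has a parabolic subgroup scheme $\bP^+$ with $\bP^+_v\ne\bG_v$. Let $\gamma$ be a $K_v$-point of a split torus of $\bG_{K_v}$. Then some $\Gamma\in\bG(\dot D_Y)$ restricts to $\gamma$ over $K_v$ and to $1$ over $K_w$ for all other $w\in Y_u$.
\end{lemma}
\begin{proof}
Choose an opposite $\bP^-$ of $\bP^+$. Since $Y$ is \'etale over $U$, the inclusion $Y\to D_Y$ has a retraction over $U$. Pull $\bP^\pm$ back along it, and let $\bU^\pm$ be the unipotent radicals. The pullbacks are proper subgroups over the connected scheme $\spec\hat\cO_v$, hence over $K_v$. By Fact~\ref{f:BT}, $\gamma$ is a product of elements of $\bU^\pm(K_v)$.

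Extend each factor by $1$ to $\dot D_{Y_u}$. It then lifts to $\bU^\pm(\dot D_Y)$, because $\bU^\pm$ are vector bundles as schemes and $\dot D_{Y_u}$ is closed in the affine scheme $\dot D_Y$. Let $\Gamma$ be the product of the lifts.
\end{proof}

To prove the theorem, take $Y=Z$, and let $v\in Z_u$ be a rational point. The given parabolic subgroup scheme over the connected component of $v$ spreads out to an open and closed neighborhood of $v$, since the component is the limit of such neighborhoods. Taking the whole group over the complement, we obtain $\bP^+$ as in the lemma.

Choose a coordinate $s$ on $\P^1_u$ vanishing at $v$. By Proposition~\ref{pr:line}, the bundle to be extended is some $E(\lambda)$. Lift $\gamma=\lambda(s)^{-1}$ to $\Gamma$ by the lemma, and modify the trivial bundle, with its unit section $e$, by $\Gamma$. The result is trivial off $Z$. In its fiber over $u$, the section $e$ is regular off $v$, and $e\lambda(s)^{-1}$ is regular at $v$. By~\eqref{eq:transition}, this fiber is $E(\lambda)$.\qed

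\subsection{Proofs of Corollary~\ref{cor:exotic} and Theorem~\ref{th:exotic}}
From now on $U$ is again local, as in the conventions.

\begin{proof}[Proof of Corollary~\ref{cor:exotic}]
A proper parabolic subgroup of $\bG_u$ is a $k(u)$-point $v$ of the scheme of parabolic subgroups of $\bG$. Let $\cP\subset\P^N_U$ be the connected component containing $v$. It is smooth over $U$, say of relative dimension $d$.

The quadrics through $v$ define an immersion of $\P^N_u-v$, and their differentials at $v$ are arbitrary. Since $k(u)$ is infinite, Bertini's theorem gives $d$ such quadrics that cut out a finite \'etale subscheme of $\cP_u$. Lift them to $R$, and let $Z$ be their zero scheme in $\cP$. By the Jacobian criterion, $Z\to U$ is \'etale along the closed fiber. Being proper, it is \'etale everywhere, and so finite. A lift of a generator of the $k(u)$-algebra $\cO(Z_u)$ embeds $Z$ into $\A^1_U$ by Nakayama's lemma. This $Z$ satisfies the hypotheses of Theorem~\ref{th:extend}.

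Let $\lambda$ be a non-trivial co-character of $\bG_u$. Theorem~\ref{th:extend} extends $E(\lambda)$ to a bundle $\cE$ over $\P^1_U$ that is trivial off $Z$. Since $\cE$ is non-trivial, so is $\cE|_{\A^1_U}$, by Theorem~\ref{th:rigid} with $Y=\infty\times U$. The latter bundle is trivial along a section disjoint from $Z$, so it cannot be a pullback from $U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:exotic}]
The scheme of parabolic subgroups of $\bG=\Aut(\cF)$ is $\coprod_P\cF/P$, where $P$ runs over the standard parabolic subgroups of $G$. Hence $\bG$ is isotropic at $u$ and anisotropic at the generic point. Corollary~\ref{cor:exotic} gives (ii). It also gives (i), since $\cE\mapsto\cE\times^{\bG}\cF$ is an equivalence between $\bG$-bundles and $G$-bundles over any $U$-scheme, compatible with pullbacks.
\end{proof}

\subsection{Proof of Theorem~\ref{th:general}(ii)}
Some section $t=a$ misses $Y\cup Z$, so after a change of coordinate we may assume that $Y\cup Z\subset\A^1_U$.

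Suppose first that $Y\cap Z=\varnothing$. Let $e$ be a section of $\cE$ over $\P^1_U-Z$; it restricts to $D_Y$. Choose a rational point $v\in Y_u$ and a coordinate $s$ on $\P^1_u$ vanishing at $v$. By Proposition~\ref{pr:line}, $\cE_u$ has sections $\sigma$ and $\tau$ as in~\eqref{eq:transition}. Write $\sigma=eb$ with $b\in\bG(\hat\cO_v)$, and put $\gamma=b\lambda(s)b^{-1}$, so that
\[
\tau=e\gamma b.
\]
The element $\gamma$ lies in a split torus of $\bG_{K_v}$, and $\bG_Y$ is isotropic. Thus Lemma~\ref{lm:lift} lifts $\gamma$ to some $\Gamma$. In the closed fiber of $\cE^\Gamma$ the section $e\gamma$ is regular at $v$, and hence so is $\tau$. At the other points of $\P^1_u$ nothing has changed, so $\tau$ trivializes this fiber. Since $\cE^\Gamma$ is trivial off $Y\cup Z$, it is trivial by part (i). It agrees with $\cE$ off $Y$, and the claim follows.

In general, since $k(u)$ is infinite, some translate $Y'$ of $Y$ by an element of $R$ is disjoint from $Y\cup Z$. It is isomorphic to $Y$ over $U$. By the case already treated, $\cE$ is trivial off $Y'$. Applying that case again, with $Y'$ in the role of $Z$, we see that $\cE$ is trivial off $Y$.\qed

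\end{document}
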